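# Simultaneous Spin and Chiral Ordering in the High-Dimensional XY Spin Glass

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The ±J XY spin glass is studied on an arbitrary lattice in the limit of large coordination number $D$. This includes the nearest-neighbour hypercubic lattice as its dimension grows, and the four-dimensional lattice as the range of the bonds grows. The spin and chiral Edwards–Anderson order parameters are proved to set in at the same temperature, $T_0=\sqrt D/2$. Both vanish for $T>T_0$. The spin order parameter is positive for all $T<T_0$, and the chiral one is positive throughout $T_0/\sqrt2<T<T_0$. Nothing is assumed about replica symmetry or about the isotropy of the ordered state.

## 1. Introduction

A canted configuration of planar spins cannot be rotated into its mirror image. Villain [1] pointed out that an XY spin glass therefore carries an Ising-like chirality in addition to its spins. Whether the two freeze together has been debated since the work of Kawamura and Tanemura [2]. In three dimensions some simulations favour separate transitions [3] and others a single one [4].

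For the four-dimensional ±J model, Jain [5] found $T_{cg}=0.90\pm0.05$ and $T_{sg}=0.95\pm0.15$ on lattices of side at most 6, and argued that the ordering is simultaneous. For Heisenberg spins in four dimensions, early numerical evidence for separate transitions [6] was reversed by a later study [7]. A single transition is expected in high dimensions. That expectation rests on replica theory for the infinite-range model [8], on cavity calculations for random graphs [9] and on simulation [6].

Rigorous work on the ordered phase in high dimensions is recent and concerns Ising spins. The free energy converges to that of the Sherrington–Kirkpatrick model (see Marinari, Mourrat and Parisi [10] and the work cited there). Aronow, Lopatto, Marinari and Parisi [11] have identified the limiting law of local overlaps in a random field. These results do not address chirality. For XY spins there is also a new possibility to exclude: the spins might freeze along a single axis, giving spin glass order with no chiral order.

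In this paper we prove that spin and chirality order at the same temperature in the limit of large coordination number, on every regular graph. To our knowledge this is the first proof of simultaneous ordering for the ±J XY model on a lattice, in any limit. We show that in a collinear state the spins would have to put at least half of their mean square length into the unfrozen direction. Below $T_0$ such a state is unstable. The result is asymptotic, and it does not decide the nearest-neighbour case at $d=4$.

Section 2 introduces the model and the order parameters, and section 3 develops the estimates. The theorem is stated and proved in section 4. Section 5 lists what remains open.

## 2. The model

Consider any simple graph with $N$ sites, each having $D$ neighbours. The Hamiltonian is

$$H=-\sum_{\langle ij\rangle}J_{ij}\cos(\theta_i-\theta_j),\tag{1}$$

with independent couplings $J_{ij}=\pm1$ of equal probability. The periodic hypercubic lattice of side $L\ge3$ has $D=2d$. All estimates are uniform in the graph, and in particular in $L$. We put

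$$T_0=\sqrt D/2,\qquad b=2T_0/T,\qquad \beta=1/T=b/\sqrt D,$$

and hold $b$ fixed as $D\to\infty$.

Write $S_i=(\cos\theta_i,\sin\theta_i)$. For a directed bond $e=(i,j)$ let $c_e=\cos(\theta_i-\theta_j)$ and $s_e=\sin(\theta_i-\theta_j)$. Angular integrals are normalised to one, and $\|\cdot\|$ is the Hilbert–Schmidt norm. On the hypercubic lattice the chirality of a plaquette $\alpha$ is [2,5]

$$\kappa_\alpha=2^{-3/2}\sum_{e\in\alpha}J_es_e,$$

with the sum taken around the plaquette.

By symmetry the thermal averages $\langle S_i\rangle$ and $\langle\kappa_\alpha\rangle$ vanish, so a state has to be selected. We do this by pinning. Each site is placed in a set $\Lambda$ independently with probability $p$. An equilibrium configuration is then drawn, and its spins in $\Lambda$ are frozen.

Let $y$ denote $\Lambda$ together with the frozen spins. Let $\langle\cdot\rangle_y$ be the Gibbs measure conditioned on $y$, with partition function $Z_y$. Square brackets denote the average over the couplings, over $y$, and over a uniformly chosen site or bond. Define

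$$q_{sg}(p)=\big[|\langle S_i\rangle_y|^2\big],\qquad q_{cg}(p)=\big[\langle s_e\rangle_y^2\big].\tag{2}$$

By Lemma 1 below, the cross terms in $\langle\kappa_\alpha\rangle_y^2$ average to $O(1/D)$. Hence

$$[\langle\kappa_\alpha\rangle_y^2]=\tfrac12q_{cg}(p)+O(1/D),\tag{3}$$

and $q_{cg}$ measures the usual plaquette chirality.

For a bounded observable $f$, let $f_\Lambda$ be its thermal average conditioned on the spins in $\Lambda$, and let $q_f(p)=[f_\Lambda^2]$. Differentiating in $p$ and using the orthogonality of martingale increments gives

$$q_f'(p)=\sum_l\big[(f_{\Lambda\cup l}-f_{\Lambda\setminus l})^2\big]\ge0.\tag{4}$$

The order parameters are obtained by removing the pins after the limit $D\to\infty$. For either quantity in (2), along any sequence of graphs, we set

$$\underline q=\lim_{p\to0}\liminf_{D\to\infty}q(p),\qquad \overline q=\lim_{p\to0}\limsup_{D\to\infty}q(p).$$

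In section 4 we show that $\underline q$ is a lower bound for the plateau of the autocorrelation function of the *unpinned* system. That plateau is the original order parameter of Edwards and Anderson [12].

We also need the single-site quantities

$$m_i=\langle S_i\rangle_y,\qquad n_i=\langle e^{2\mathrm i\theta_i}\rangle_y,\qquad \chi_i=\langle S_iS_i^{\mathsf T}\rangle_y-m_im_i^{\mathsf T},$$

and their averages over neighbours,

$$Q_i=\frac1D\sum_{j\sim i}m_jm_j^{\mathsf T},\qquad \nu_i=\frac1D\sum_{j\sim i}n_j .$$

We abbreviate $X_i=(Q_i,\nu_i)$ and $Y_i=(m_i,n_i,X_i)$. For $S=(\cos\theta,\sin\theta)$ one has

$$S^{\mathsf T}(\chi_i+m_im_i^{\mathsf T})S=\tfrac12\big(1+\mathrm{Re}\,(n_i^*e^{2\mathrm i\theta})\big),\tag{5}$$

so $\chi_i$ is a function of $m_i$ and $n_i$.

## 3. Method

We begin with the average over the signs of the couplings. Treat $K_e=\beta J_e$ as real variables and let

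$$\mathcal D_e=\partial/\partial K_e+\langle c_e\rangle_y-\langle c_e\rangle .$$

**Lemma 1.** *Let $\Phi$ be a fixed polynomial in averages $\langle f\rangle_y$ of functions of the spins with $|f|\le1$. For distinct bonds $e_1,\dots,e_k$,*

$$[J_{e_1}\cdots J_{e_k}\Phi]=\beta^k[\mathcal D_{e_1}\cdots\mathcal D_{e_k}\Phi]+O(\beta^{k+1}).$$

*In particular the left side is $O(\beta^k)$.*

*Proof.* Given $\Lambda$, the frozen spins have density $Z_y/Z$, whose logarithmic derivative is $\langle c_e\rangle_y-\langle c_e\rangle$. So $\partial/\partial K_e$ becomes $\mathcal D_e$ when it is moved inside the average over $y$. Since $\partial\langle f\rangle_y/\partial K_e=\mathrm{cov}_y(f,c_e)$, all derivatives of a given order are bounded independently of the graph and the couplings.

The average over the $k$ signs equals $\beta^k$ times the mean of the mixed derivative over the cube $[-\beta,\beta]^k$. This derivative varies by $O(\beta)$ across the cube. ∎

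The next statement is a form of the well-known pinning lemma [13]. Put

$$g_j=(\cos\theta_j,\sin\theta_j,\cos2\theta_j,\sin2\theta_j),\qquad G_{jl}=\|\mathrm{cov}_y(g_j,g_l)\|^2 .$$

The *cavity system at $z$* is the system with all bonds at $z$ removed.

**Lemma 2.** *For each $p_0\in(0,1)$ there is a $p\in(p_0/2,p_0)$ for which $\sum_l[G_{jl}]\le24/p_0$ holds in each of the following settings:*

- *the full system, with $j$ uniform;*
- *the cavity system at a uniform site $z$, with $j$ the end of a one-step random walk from $z$;*
- *the same cavity system, with $j$ the end of a two-step random walk from $z$.*

*Proof.* If $l$ is pinned then $G_{jl}=0$. Otherwise the Cauchy–Schwarz inequality bounds $G_{jl}$ by twice the total variance of $\langle g_j\,|\,\theta_l\rangle_y$. By (4), $\sum_l[G_{jl}]\le2\sum_fq_f'(p)$, where $f$ runs over the components of $g_j$. For every system and every $j$, the integral of this over $p$ is at most 4. The sum of the three averages thus has integral at most 12, and the claim follows. ∎

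In the rest of this section $p$ is chosen in this way. The symbol $o(1)$ denotes a quantity that vanishes as $D\to\infty$ at fixed $p_0$, uniformly in the graph.

Let $\pi$ be a probability distribution on sites, and put $\varepsilon_\pi^2=\sum_{j,l}\pi_j\pi_lG_{jl}$. For any vectors $a_j$ and any observable $F$,

$$\mathrm{Var}_y\Big(\sum_j\pi_j\,a_j\cdot g_j\Big)\le\varepsilon_\pi\sum_j\pi_j|a_j|^2,\qquad \sum_j\pi_j|\mathrm{cov}_y(g_j,F)|^2\le\varepsilon_\pi\mathrm{Var}_y(F).\tag{6}$$

The first inequality is Cauchy–Schwarz. The second follows from it on taking $a_j=\mathrm{cov}_y(g_j,F)$.

The one-step and two-step laws of the random walk satisfy $\pi_l\le1/D$. In the settings of Lemma 2 they therefore have $[\varepsilon_\pi^2]\le24/(p_0D)$.

Now let $(i_0,\dots,i_k)$ be a random walk of fixed length with uniform starting point, and apply (6) to its steps one at a time. For bounded trigonometric polynomials $f_r$ of degree at most two we obtain

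$$\Big[\,\Big|\Big\langle\prod_rf_r(\theta_{i_r})\Big\rangle_y-\prod_r\langle f_r(\theta_{i_r})\rangle_y\Big|\,\Big]=o(1).\tag{7}$$

In particular, for a uniform bond $(i,j)$,

$$q_{cg}(p)=[(m_i\times m_j)^2]+o(1).\tag{8}$$

The third lemma is a matrix form of the stability condition of de Almeida and Thouless, Bray and Moore, and Plefka [14]. Here it is derived from Lemma 2, using a sum over paths of the kind familiar from high-temperature expansions [15].

**Lemma 3.** *Let $P_i$ be symmetric $2\times2$ matrices of operator norm at most one, depending in any way on the couplings and on $y$. For a uniform bond $(i,j)$,*

$$b\,[\mathrm{Tr}\,P_i\chi_i\chi_jP_j]\le[\mathrm{Tr}\,P_i\chi_iP_i]+o(1),\tag{9}$$

*uniformly in the choice of the $P_i$.*

*Proof.* Let $\Gamma_{jl}=\mathrm{cov}_y(S_j,S_l)$. For a walk $\gamma=(i_0,\dots,i_k)$ with bonds $e_1,\dots,e_k$, put

$$J_\gamma=J_{e_1}\cdots J_{e_k},\qquad \Pi_\gamma=\chi_{i_0}\chi_{i_1}\cdots\chi_{i_k}.$$

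Let $M_k=[\|\Pi_\gamma\|^2]$, averaged over the random walk. For fixed $k$ the walk is self-avoiding with probability $1-O(1/D)$. Define

$$B_{jl}=D^{-k/2}\sum_{\gamma:\,j\to l}J_\gamma\Pi_\gamma ,$$

where the sum is over self-avoiding walks of length $k$. We claim that

$$\frac1N\sum_{j,l}[\mathrm{Tr}\,B_{jl}^{\mathsf T}\Gamma_{jl}]=b^kM_k+o(1),\qquad \frac1N\sum_{j,l}[\|B_{jl}\|^2]=M_k+o(1).\tag{10}$$

For the first claim, apply Lemma 1 to $\Phi=\mathrm{Tr}\,\Pi_\gamma^{\mathsf T}\Gamma_{i_0i_k}$. By the Leibniz rule, each resulting term is a bounded factor times the joint cumulant of $S_{i_0}$, $S_{i_k}$ and some subset of the $c_{e_r}$. Each angle enters such a cumulant with degree at most two. By (7) we may therefore evaluate it as if the spins were independent, with error $o(1)$.

If some bond is missing from the subset, the variables split into two independent groups and the cumulant is zero. If none is missing, every site occurs in exactly two of the variables. The only connected contribution pairs these two occurrences at each site, and it equals $\Pi_\gamma$. The factor multiplying this term is the undifferentiated $\Pi_\gamma^{\mathsf T}$. Since $D^{k/2}\beta^k=b^k$, the first claim follows.

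For the second claim, the terms with $\gamma'=\gamma$ give $M_k+o(1)$. Suppose instead that $\gamma'$ has the same ends as $\gamma$ and has $r\ge1$ bonds outside it. By Lemma 1 the pair contributes $O(\beta^{2r})=O(D^{-r})$. The last of these $r$ bonds must end on $\gamma$, so there are only $O(D^{r-1})$ such $\gamma'$ for each $\gamma$. The off-diagonal terms thus total $O(1/D)$.

The Cauchy–Schwarz inequality, (10) and Lemma 2 now give, for every fixed $k$,

$$b^{2k}M_k\le24/p_0+o(1).\tag{11}$$

Consider random matrix-valued fields with the scalar product $(u,v)=[\mathrm{Tr}\,u_i^{\mathsf T}v_i]$. The operator

$$(\mathcal Ku)_i=\frac bD\sum_{j\sim i}\chi_i^{1/2}\chi_j^{1/2}u_j$$

is self-adjoint. Take $u_i=\chi_i^{1/2}P_i$, so that $(u,u)\le1$. By (11),

$$(u,\mathcal K^ku)=b^k[\mathrm{Tr}\,P_{i_0}\Pi_\gamma P_{i_k}]\le(48/p_0)^{1/2}+o(1).$$

For even $k$, Hölder's inequality for the spectral measure gives

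$$(u,\mathcal Ku)\le(u,u)^{1-1/k}(u,\mathcal K^ku)^{1/k}.$$

Letting $D\to\infty$ and then $k\to\infty$ yields $(u,\mathcal Ku)\le(u,u)+o(1)$, which is (9). ∎

We now remove the pins. Call a sequence of systems *admissible* if $p_0\to0$ while $D$ grows so fast that $p_0D\to\infty$ and the errors in (8) and (9) tend to zero. This only requires $D$ to exceed some function of $p_0$.

Let $(i,z)$ be a uniform directed bond. The pair $(Y_i,Y_z)$ is bounded, so its law converges along a subsequence. We write $\mathbb E$ for expectation in such a limit.

The last lemma uses the cavity method in its rigorous form [16], together with the log-concavity of $1/Z$ as a function of the couplings. The latter property is also central to [10,11].

**Lemma 4.** *Every limit of an admissible sequence has the following properties.*

*(i) It is symmetric under $i\leftrightarrow z$. Moreover $\mathbb E(m_im_i^{\mathsf T}|Y_z)=Q_z$ and $\mathbb E(n_i|Y_z)=\nu_z$.*

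*(ii) For every measurable function $P(X)$ with values in the symmetric matrices of operator norm at most one, and with $P_i=P(X_i)$,*

$$b\,\mathbb E\,\mathrm{Tr}\,P_i\chi_i\chi_zP_z\le\mathbb E\,\mathrm{Tr}\,P_z\chi_zP_z .$$

*(iii) Almost surely, $m_z=0$ if and only if $Q_z=0$.*

*(iv) $\mathbb E(n_z|X_i,X_z)$ is the mean of $e^{2\mathrm i\theta}$ under a density proportional to*

$$\psi(S)\exp\Big(\frac{b^2}4\,\mathrm{Re}\,(\nu_z^*e^{2\mathrm i\theta})\Big).\tag{12}$$

*Here $\psi$ is a positive function on the unit disc, depending on $(X_i,X_z)$. It is even, it is non-increasing along rays from the origin, and $\psi(S)=\psi(S')$ whenever $Q_z(S-S')=0$.*

*Proof.* Property (i) holds exactly before the limit. Property (ii) follows from (9) for continuous $P$, and then for measurable $P$ by approximation.

For the remaining properties we may assume that $z$ is not pinned, since $p\to0$. Let $\mathbb P_0$ be the law under which $y$ is drawn from the cavity system at $z$. Cavity quantities carry a superscript 0. Under $\mathbb P_0$ they are independent of the couplings $J_j=J_{zj}$. Put

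$$U=\beta\sum_{j\sim z}J_jS_j,\qquad F=\int e^{S\cdot U}d\theta,\qquad \mathcal Z_y=\langle F\rangle_y^0,\qquad \mathcal Z=\langle F\rangle^0 .$$

Note that $F\ge1$ and that $\mathbb E_0\langle F^2\rangle_y^0\le e^{2b^2}$. The true law has density $W=\mathcal Z_y/\mathcal Z$ with respect to $\mathbb P_0$, and $\mathbb E_0W^2\le e^{2b^2}$. Convergence in probability therefore carries over from $\mathbb P_0$ to the true law. Also,

$$W\langle f(\theta_z)\rangle_y=\mathcal Z^{-1}\int f(\theta)\,\langle e^{S\cdot U}\rangle_y^0\,d\theta .\tag{13}$$

For $l\ne z$ we have $\langle g_l\rangle_y-\langle g_l\rangle_y^0=\mathrm{cov}_y^0(g_l,F)/\mathcal Z_y$. Apply (6) with the one-step and two-step laws from $z$, noting that $l=z$ has weight at most $1/D$. This shows that $X_z-X_z^0$ and $X_i-X_i^0$ tend to zero in probability.

Next define

$$h=\beta\sum_{j\sim z}J_jm_j^0,\qquad \Omega(S)=\frac{b^2}{2D}\sum_{j\sim z}S^{\mathsf T}\chi_j^0S .$$

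By (5), $\Omega$ is a continuous function of $X_z^0$. We claim that, uniformly in $\theta$,

$$\mathbb E_0\Big(\langle e^{S\cdot U}\rangle_y^0-e^{S\cdot h+\Omega(S)}\Big)^2\to0 .\tag{14}$$

To see this, write $S\cdot S_j=\mu_j+\delta_j$ with $\mu_j=S\cdot m_j^0$. Expand the square and average over the $J_j$. With primes denoting a second replica, the three terms are

$$\Big\langle\prod_j\cosh\beta(2\mu_j+\delta_j+\delta_j')\Big\rangle_y^0,\qquad e^{\Omega}\Big\langle\prod_j\cosh\beta(2\mu_j+\delta_j)\Big\rangle_y^0,\qquad e^{2\Omega}\prod_j\cosh2\beta\mu_j ,$$

with coefficients $1,-2,1$. Use $\log\cosh x=x^2/2+O(x^4)$. By the first inequality in (6), the averages over $j$ of $\mu_j\delta_j$, of $\delta_j\delta_j'$ and of $\delta_j^2-S^{\mathsf T}\chi_j^0S$ tend to zero in probability. All three terms are bounded and approach $\exp(2\Omega+2b^2S^{\mathsf T}Q_z^0S)$. This proves (14).

*Proof of (iii).* Pass to a further subsequence so that $h$ also converges in law. By (13) and (14), in the limit $m_z$ is the mean of $S$ under the weight $e^{S\cdot h+\Omega(S)}$. Since $\Omega$ is even, $h\cdot m_z$ is a positive multiple of

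$$\int(S\cdot h)\sinh(S\cdot h)\,e^{\Omega(S)}d\theta .$$

So $m_z=0$ exactly when $h=0$.

Under the limit of $\mathbb P_0$, the central limit theorem shows that $h$ is conditionally Gaussian, with mean zero and covariance $b^2Q_z$. Hence $h=0$ exactly when $Q_z=0$, almost surely. By the bound on $\mathbb E_0W^2$, the true limit law of $(h,X_z)$ is absolutely continuous with respect to this one. This gives (iii).

*Proof of (iv).* Insert (14) in (13). We then have to average $e^{S\cdot h}/\mathcal Z$ over the $J_j$. The third derivative of this function with respect to any one $J_j$ is at most a constant times $\beta^3e^{S\cdot h}$. Replacing the $J_j$ one at a time by standard Gaussians $\eta_j$ therefore costs $O(D\beta^3)\to0$ in total. A shift of the Gaussian variables gives

$$\mathbb E_\eta\frac{e^{S\cdot h}}{\mathcal Z}=e^{\frac{b^2}2S^{\mathsf T}Q_z^0S}\,\psi_0(S),\qquad \psi_0(S)=\mathbb E_\eta\,\frac1{\mathcal Z\big((\eta_j+\beta S\cdot m_j^0)_j\big)} .$$

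Now $\log\mathcal Z$ is an even, convex function of the $J_j$. Prékopa's theorem [17] states that marginals of log-concave functions are log-concave. Hence $\psi_0$ is even and log-concave, and so it is non-increasing along rays.

Jensen's inequality gives $e^{-3b^2/2}\le\psi_0\le1$ on the unit disc. The total variation distance between two shifted Gaussians gives

$$|\psi_0(S)-\psi_0(S')|\le b\,\big((S-S')^{\mathsf T}Q_z^0(S-S')\big)^{1/2}.$$

Thus $\psi_0$ lies in a fixed compact set of continuous functions. We may assume that it converges in law jointly with $(X_i^0,X_z^0)$.

Use (5) to combine $\Omega$ with the Gaussian factor. For every Lipschitz function $\varphi$ and bounded $f$ we obtain

$$[\varphi(X_i,X_z)\langle f(\theta_z)\rangle_y]-e^{b^2/4}\,\mathbb E_0\,\varphi(X_i^0,X_z^0)\int f\,\psi_0\,e^{\frac{b^2}4\mathrm{Re}\,(\nu_z^{0*}e^{2\mathrm i\theta})}d\theta\;\to\;0 .$$

In the limit, let $\psi$ be the conditional mean of $\psi_0$ given $(X_i^0,X_z^0)$. It has all the stated properties, because each is preserved under limits and averages. Comparing the choices $f=e^{2\mathrm i\theta}$ and $f=1$ proves (iv). ∎

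## 4. Results

**Theorem.** *Consider the ±J XY spin glass on any sequence of simple $D$-regular graphs with $D\to\infty$, at a fixed value of $T/T_0$, where $T_0=\sqrt D/2$.*

*(a) If $T>T_0$, then $\overline q_{sg}=\overline q_{cg}=0$.*

*(b) If $T<T_0$, then $\underline q_{sg}>0$.*

*(c) If $T_0/\sqrt2<T<T_0$, then $\underline q_{cg}>0$.*

The spin and chiral ordering temperatures therefore coincide in this limit. On the hypercubic lattice their common value is $\sqrt{d/2}$ to leading order.

*Proof of (a).* Here $b<2$, $p\ge0$ is arbitrary, and $o(1)$ refers to $D\to\infty$.

We need one elementary bound. Let the $u_i$ be independent uniform phases, and let $K$ be a real symmetric matrix with largest eigenvalue at most $\rho$, where $0\le\rho<1$. Then

$$\log\mathbb E\,e^{u^*Ku}\le\sqrt N\,\|K\|/(1-\rho).\tag{15}$$

Indeed, replace $K$ by its positive part $K_+$, and linearise the exponent with a complex Gaussian field $\phi$ of covariance $K_+$. Since $I_0(2|\phi_i|)\le e^{|\phi_i|^2}$, the expectation is at most $\det(1-K_+)^{-1}$. Its logarithm is at most $\mathrm{Tr}\,K_+/(1-\rho)$, which gives (15).

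Let $A$ be the adjacency matrix divided by $D$, so that $\|A\|^2=N/D$. Put

$$v_i=e^{2\mathrm i\theta_i},\qquad \Delta=\frac{b^2}8-\frac1N[\log Z],\qquad w=\frac1N[\langle v^*Av\rangle]=2[\langle c_e^2\rangle]-1 .$$

Because $\cosh x\le e^{x^2/2}$, the disorder average of $e^{-\beta H}$ is at most $\exp\big(\tfrac{b^2}8(N+v^*Av)\big)$. For any function $\Phi$ of the spins, Jensen's inequality gives

$$[\langle\Phi\rangle]\le\log\Big[\int e^{\Phi-\beta H}\Big]-[\log Z].$$

Taking $\Phi=\pm\frac14v^*Av$ and using (15), we find

$$|w|\le4\Delta+o(1).\tag{16}$$

Now fix $\Lambda$, and let $\theta,\theta'$ be two samples from the same pinned state. Take as reference the uniform measure on pairs that agree on $\Lambda$. The pair then has density $e^{-\beta H(\theta)-\beta H(\theta')}/(ZZ_y)$. We have $[\log Z_y]\ge[\log Z]$, because the difference is a relative entropy. Jensen's inequality therefore gives

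$$[\langle\Phi\rangle_y]\le\log\Big[\int e^{\Phi-\beta H(\theta)-\beta H(\theta')}\Big]-2[\log Z].$$

Put $u_i=e^{\mathrm i(\theta_i-\theta_i')}$, $\tilde u_i=e^{\mathrm i(\theta_i+\theta_i')}$ and $\lambda=(1-b^2/4)/4$. Choose

$$\Phi=\lambda\,u^*Au+\frac\lambda N\Big|\sum_iu_i\Big|^2-\frac{b^2}8\big(v^*Av+v'^*Av').$$

After the disorder average, the terms in $v$ and $v'$ cancel. The exponent is at most

$$\frac{b^2}4N+\Big(\frac{b^2}4+\lambda\Big)u^*Au+\frac\lambda N\Big|\sum_iu_i\Big|^2+\frac{b^2}4\,\tilde u^*A\tilde u .$$

Resampling $\theta'$ on $\Lambda$ changes this by at most $8|\Lambda|$, and it makes all the $u_i$ and $\tilde u_i$ independent and uniform. Since $b^2/4+2\lambda<1$, the bound (15) applies. Averaging over $\Lambda$ and using (16), we obtain

$$\lambda\Big([\langle c_e\rangle_y^2]+q_{cg}(p)+q_{sg}(p)^2\Big)\le2\Delta+\frac{b^2}4w+8p+o(1)\le6\Delta+8p+o(1).\tag{17}$$

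Finally, Lemma 1 gives

$$\frac{d\Delta}{db}=\frac b2\Big([\langle c_e\rangle^2]-\frac w2\Big)+o(1).$$

By (16), and by (17) at $p=0$, this is at most $C\Delta+o(1)$, uniformly on compact subsets of $[0,2)$. Since $\Delta=0$ at $b=0$, Gronwall's inequality gives $\Delta\le o(1)$. Part (a) now follows from (17). ∎

*Proof of (b) and (c).* Let $b>2$, and suppose that $\underline q_{sg}=0$ or $\underline q_{cg}=0$. Both quantities in (2) increase with $p$. We can therefore choose an admissible sequence along which the order parameter in question tends to zero. Take a limit as in Lemma 4. In either case, using (8) for the second, we have

$$m_i\times m_z=0\quad\text{almost surely}.\tag{18}$$

*Step 1: neighbouring sites share an axis.* Average the square of (18) given $Y_z$. By (i), $Q_z$ annihilates the vectors perpendicular to $m_z$ whenever $m_z\neq0$.

If $Q_z\ne0$, then $m_z\ne0$ by (iii). So $Q_z$ has rank one and its range is spanned by $m_z$. If $Q_z=0$, then $m_i=0$ by (i), and so $Q_i=0$ by (iii). The same statements hold with $i$ and $z$ exchanged.

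Almost surely, therefore, one of two things happens. Either $Q_i=Q_z=0$, or $Q_i$ and $Q_z$ have the same one-dimensional range, which contains $m_i$ and $m_z$.

*Step 2: there are no unfrozen sites.* Let $\mathcal A$ be the event $Q_i=Q_z=0$. On $\mathcal A$ the function $\psi$ is constant. By (iv), $\mathbb E(n_z|X_i,X_z)$ is then a non-negative multiple of $\nu_z$. Using (i),

$$\mathbb E\big(\mathrm{Re}\,n_i^*n_z;\mathcal A\big)=\mathbb E\big(\mathrm{Re}\,\nu_z^*n_z;\mathcal A\big)\ge0 .$$

On $\mathcal A$ we also have $\mathrm{Tr}\,\chi_z=1$ and $\mathrm{Tr}\,\chi_i\chi_z=\frac12(1+\mathrm{Re}\,n_i^*n_z)$. Apply (ii) with $P$ equal to the identity when $Q=0$ and to zero otherwise. This gives $\frac b2\,\mathbb P(\mathcal A)\le\mathbb P(\mathcal A)$, so $\mathbb P(\mathcal A)=0$.

If $q_{sg}$ tends to zero, then $\mathcal A$ has probability one, which is a contradiction. This proves (b).

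*Step 3: the spins cannot favour the frozen axis.* Now assume also that $b^2<8$. Let $\omega=(\cos\phi,\sin\phi)$ span the common axis. The angle $\phi$ is determined modulo $\pi$ by either $X_i$ or $X_z$. At each end of the bond write

$$n\,e^{-2\mathrm i\phi}=a+\mathrm ia',\qquad \nu\,e^{-2\mathrm i\phi}=\xi+\mathrm i\xi',$$

and let $\xi^+=\max(\xi,0)$. Put $t=2(\theta-\phi)$.

By (iv), $\psi(S)$ is a non-increasing function of $(S\cdot\omega)^2=(1+\cos t)/2$. The weight (12) therefore takes the form

$$\Psi(\cos t)\exp\Big(\frac{b^2}4(\xi_z\cos t+\xi_z'\sin t)\Big),$$

with $\Psi$ non-increasing. Under any law, $\cos t$ and $\Psi(\cos t)$ have non-positive covariance. So dropping $\Psi$ can only raise the mean of $\cos t$.

Without $\Psi$ this mean equals $R(b^2|\nu_z|/4)\,\xi_z/|\nu_z|$, where $R=I_1/I_0$ satisfies $0\le R(x)\le x/2$. Hence

$$\mathbb E(a_z|X_i,X_z)\le\frac{b^2}8\,\xi_z^+,\qquad \xi_z'\,\mathbb E(a_z'|X_i,X_z)\ge0 .\tag{19}$$

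The second inequality follows by pairing $t$ with $-t$ in the full weight.

By (i), (19), the Cauchy–Schwarz inequality and symmetry,

$$\mathbb E(\xi_i^+)^2=\mathbb E\,\xi_i^+a_z\le\frac{b^2}8\,\mathbb E\,\xi_i^+\xi_z^+\le\frac{b^2}8\,\mathbb E(\xi_i^+)^2 .$$

Since $b^2<8$, we conclude that $\xi\le0$ almost surely.

*Step 4: the transverse direction is unstable.* Apply (ii) with $P$ the projection onto $\omega^\perp$. Because $m$ lies along $\omega$, the vector $\chi\,\omega^\perp$ has components $\frac12(a',\,1-a)$ in the frame $(\omega,\omega^\perp)$. Thus

$$\frac b4\,\mathbb E\big((1-a_i)(1-a_z)+a_i'a_z'\big)\le\frac12\,\mathbb E(1-a_z).$$

By (i), the expectation on the left equals

$$\mathbb E\big((1-\xi_z)(1-a_z)+\xi_z'a_z'\big).$$

This is at least $\mathbb E(1-a_z)$, by $\xi_z\le0$, $a_z\le1$ and (19). Moreover $\mathbb E(1-a_z)=1-\mathbb E\,\xi_i\ge1$. It follows that $b\le2$, a contradiction. This proves (c). ∎

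The ordered phase can be detected without pins. Run equilibrium heat-bath dynamics on the original system, updating each spin at rate one. The time $t$ is then measured in Monte Carlo steps per spin.

**Corollary.** *On the hypercubic lattice, for every fixed $t$,*

$$\liminf_{d\to\infty}\,[\langle S_i(0)\cdot S_i(t)\rangle]\ge\underline q_{sg},\qquad \liminf_{d\to\infty}\,[\langle\kappa_\alpha(0)\kappa_\alpha(t)\rangle]\ge\tfrac12\,\underline q_{cg}.$$

*For $T_0/\sqrt2<T<T_0$, both autocorrelations therefore stay above a positive constant that does not depend on $t$.*

*Proof.* Let $|f|\le1$, and choose $p\in(p_0/2,p_0)$ with $q_f'(p)\le2/p_0$. Let $\hat f$ be the average of $f_\Lambda$ over $\Lambda$. In the scalar product $(f,g)=[\langle fg\rangle]$ we have $(f,\hat f)=q_f(p)$ and $(\hat f,\hat f)\le q_f(p)$.

For each site $l$, $\hat f$ is a term independent of $\theta_l$ plus $p$ times the average of $f_{\Lambda\cup l}-f_{\Lambda\setminus l}$. By (4), the Dirichlet form of $\hat f$ is therefore at most $p^2q_f'(p)\le2p_0$. By the spectral theorem, evolving $\hat f$ for a time $t/2$ changes it by at most $\sqrt{tp_0}$ in norm.

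The autocorrelation $C_f(t)$ is the squared norm of $f$ evolved for a time $t/2$. Reversibility and Cauchy–Schwarz then give

$$q_f(p)\le\sqrt{C_f(t)\,q_f(p)}+\sqrt{tp_0},\qquad\text{so}\qquad C_f(t)\ge q_f(p_0/2)-2\sqrt{tp_0}.$$

Apply this to the components of $S_i$ and to $\kappa_\alpha/\sqrt2$. Use (3), let $d\to\infty$, and then let $p_0\to0$. ∎

## 5. Conclusion

We have proved that spin and chirality order simultaneously in the ±J XY spin glass of large coordination number, at $T_0=\sqrt D/2$. The proof applies to every regular graph, including hypercubic lattices of any size. In this limit there is neither a chiral glass phase above the spin glass transition nor a collinear spin glass phase just below it.

Three limitations should be stated.

- The limit $D\to\infty$ is taken before the pins are removed or the time is sent to infinity. We have not proved long-range order at fixed $d$, and the nearest-neighbour problem of [5] remains open. At $d=4$ one has $T_0\approx1.41$, well above the simulated value, so corrections in $1/d$ are substantial there.
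- We have not obtained critical exponents.
- Chiral order is not proved for $T\le T_0/\sqrt2$. That restriction enters only in Step 3. The one alternative left open at these temperatures is a collinear state with quadrupolar order along its frozen axis.

## REFERENCES

[1] Villain J 1977 J. Phys. C: Solid State Phys. **10** 4793

[2] Kawamura H and Tanemura M 1987 Phys. Rev. B **36** 7177; 1991 J. Phys. Soc. Jpn. **60** 608

[3] Kawamura H and Li M S 2001 arXiv:cond-mat/0106551; Obuchi T and Kawamura H 2012 arXiv:1212.3804

[4] Lee L W and Young A P 2003 Phys. Rev. Lett. **90** 227203

[5] Jain S 1997 arXiv:cond-mat/9703162; 1996 J. Phys. A: Math. Gen. **29** L385

[6] Imagawa D and Kawamura H 2002 arXiv:cond-mat/0211323

[7] Kawamura H and Nishikawa S 2012 arXiv:1204.4020

[8] de Almeida J R L, Jones R C, Kosterlitz J M and Thouless D J 1978 J. Phys. C: Solid State Phys. **11** L871

[9] Lupo C and Ricci-Tersenghi F 2016 arXiv:1610.02014; 2017 arXiv:1705.01086

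[10] Marinari E, Mourrat J-C and Parisi G, arXiv:2612.39737

[11] Aronow P M, Lopatto P, Marinari E and Parisi G, arXiv:2612.47098

[12] Edwards S F and Anderson P W 1975 J. Phys. F: Met. Phys. **5** 965

[13] Montanari A 2008 Eur. Trans. Telecommun. **19** 385; Raghavendra P and Tan N 2012 Proc. 23rd ACM–SIAM Symposium on Discrete Algorithms 373; Coja-Oghlan A and Perkins W 2018 arXiv:1808.03440

[14] de Almeida J R L and Thouless D J 1978 J. Phys. A: Math. Gen. **11** 983; Bray A J and Moore M A 1979 J. Phys. C: Solid State Phys. **12** L441; Plefka T 1982 J. Phys. A: Math. Gen. **15** 1971

[15] Aizenman M, Lebowitz J L and Ruelle D 1987 Commun. Math. Phys. **112** 3

[16] Talagrand M 2011 *Mean Field Models for Spin Glasses* vol I (Berlin: Springer)

[17] Prékopa A 1973 Acta Sci. Math. (Szeged) **34** 335
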